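# Instanton Positivity and Renormalization in Pure $\mathcal N=2$ Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every multi-instanton coefficient of the Seiberg–Witten prepotential of the pure $SU(N)$ and $USp(2n)$ theories is the Laplace transform of a positive measure. For real VEVs the instanton series converges exactly up to the locus of massless monopoles, and its region of convergence is convex. For $SU(N)$ the complex tube over this region embeds in the quantum moduli space, and we obtain all-order inequalities for the effective couplings and $\theta$ parameters. For $SU(2)$ we prove that $\theta$ grows in the infrared in every CP-violating vacuum.

## 1. Introduction

We first recall what is known about instanton-induced renormalization in pure $\mathcal N=2$ Yang–Mills theory.

### 1.1 Renormalization of $\theta$ and the space of vacua

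Konishi [1] argued that in the $SU(2)$ theory the period $a$ of the Seiberg–Witten solution [2] equals the classical adjoint VEV. He used this to identify a region of the classical moduli space (CMS) with the quantum moduli space (QMS), and to compare the bare and low-energy $\theta$ parameters. From a table of sample vacua he concluded that instantons make $\theta$ grow in the infrared. We ask what fixes the sign of such effects, and how far the description by classical VEVs and instantons extends, at arbitrary rank.

The instanton coefficients can be computed to any given order, from the curve [3] or by localization [4]. The fixed-point weights in the self-dual Nekrasov sum are positive [5], but this does not fix the signs in its logarithm.

For $SU(2)$, Y. Konishi and Naka [6] related the radius of convergence to the monopole point. Csáki et al. [7] studied the convergence and the $\theta$ dependence numerically. For $SU(N)$ the closest work is that of Nekrasov and Okounkov [4, 5]. They obtain the prepotential as a thermodynamic limit on the set of periods of real curves, and Okounkov notes its singularity at the boundary of that set. Recent convergence theorems [8] concern the partition function at nonzero $\epsilon_{1,2}$, which is a different series. I know of no earlier determination of the signs, or of the exact radius, for the prepotential at general rank.

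### 1.2 The curve and the prepotential

We take the Seiberg–Witten solution as given. The $SU(N)$ curve [9] is

$$Y+\frac qY=P(x)=x^N-u\,x^{N-2}+\dots,\qquad q=\Lambda^{2N}=|q|e^{i\theta}.\tag{1}$$

Suppose no critical value of $P$ lies on the segment $\sqrt q\,[-2,2]$. The solutions $x_j(\varphi)$ of $P(x)=2\sqrt q\cos\varphi$ then trace out $N$ disjoint arcs, the *bands*. Outside them $Y(x)$ denotes the root of (1) with $|Y|^2>|q|$. The electric periods are

$$a_j=\frac1{2\pi i}\oint_j x\,\frac{dY}{Y}=\frac1\pi\int_0^\pi x_j(\varphi)\,d\varphi,\qquad \sum_j a_j=0 .\tag{2}$$

The prepotential is $\frac{i}{2\pi}E$, where, with $a_{ij}=a_i-a_j$,

$$E=\sum_{i<j}a_{ij}^2\Big(\log\frac{a_{ij}}\Lambda-\frac32\Big)-\sum_{k\ge1}F_k(a)\,q^k .\tag{3}$$

Each $F_k$ is homogeneous of degree $2-2Nk$. It is fixed by the renormalization group relation [10], which for small $q$ reads

$$u=U(a,q)\equiv\frac12\sum_ja_j^2+\sum_{k\ge1}kF_k(a)\,q^k .\tag{4}$$

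Let $\mathcal C=\{a_1>\dots>a_N\}$ be the real Weyl chamber. For $a\in\mathcal C$ let $\rho(a)>0$ be the radius of convergence of (4).

Let $\mathcal M$ be the set of pairs $(P,q)$ with $q\ge0$ such that $P$ has simple real roots and $|P|>2\sqrt q$ at all its critical points. The bands are then real intervals separated by open *gaps*. When a gap closes, a monopole becomes massless.

### 1.3 Results

**(I)** For all $N$ and $k$ there is a positive measure $\nu_k$, supported on the cone spanned by the positive roots, such that

$$F_k(a)=\int e^{-s\cdot a}\,d\nu_k(s),\qquad \operatorname{Re}a\in\mathcal C .\tag{5}$$

On $\mathcal C$, $F_k$ is positive and its Hessian is positive definite.

**(II)** The map $\Psi:(P,q)\mapsto(a,q)$ is a diffeomorphism of $\mathcal M$ onto

$$\Omega=\{(a,q):\ a\in\mathcal C,\ 0\le q<\rho(a)\}.\tag{6}$$

The equality $q=\rho(a)$ holds exactly at the periods of the limiting real curves with a closed gap, and the series still converges there. The set $\mathcal A_q=\{a\in\mathcal C:\rho(a)>|q|\}$ is convex.

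**(III)** For any complex $q\neq0$ the instanton series converges on the tube $\operatorname{Re}a\in\mathcal A_q$. This region of the CMS is mapped biholomorphically onto an open set of smooth points of the QMS.

These are proved in Sections 2 and 3. Section 4 derives the inequalities for $g$ and $\theta$, and Section 5 extends (I) and (II) to $USp(2n)$.

## 2. Sign of the instanton corrections

### 2.1 Laplace transforms of positive measures

On an open convex set of real variables $w$, let $\mathcal L$ denote the class of convergent integrals $f(w)=\int e^{-s\cdot w}d\nu(s)$ with $\nu\ge0$. We need four elementary properties.

- $\mathcal L$ is closed under sums, products, multiplication by positive constants, and linear substitutions of the variables.
- $\mathcal L$ is closed under $(v\cdot\partial)^2$ for any real $v$, since this multiplies $\nu$ by $(v\cdot s)^2$.
- If a linear function $\ell$ does not vanish on the domain, then $\ell^{-2}=\int_0^\infty t\,e^{-t|\ell|}dt$ is in $\mathcal L$.
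- Each $f\in\mathcal L$ extends holomorphically to the tube over the domain, with $|f(w)|\le f(\operatorname{Re}w)$.

We call a power series *positive* if all its coefficients are in $\mathcal L$. The exponential of a positive series without constant term is positive. The aim is to generate the $F_k$ using only these operations.

### 2.2 One band in an external field

Consider first a single band in the presence of a holomorphic function $S(x)$ which does not vanish near the band. Marshakov and Nekrasov [11] showed that this problem is governed by the dispersionless Toda equation. We derive directly the form we need.

Put $x=m+z+G/z$. The two sheets over the band are exchanged by $z\to G/z$. For a small fixed $\delta$, expand on $|G|/\delta\le|z|\le\delta$:

$$\log S(x)=V_0+\sum_{n\ge1}V_n\big[z^n+(G/z)^n\big],\qquad V_n=V_n(m,G).$$

Introduce a position $\xi$ and a small parameter $p$. By the implicit function theorem, the equations

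$$G=p\,e^{V_0},\qquad m=\xi+GV_1\tag{7}$$

have a unique solution near $(m,G)=(\xi,0)$, holomorphic in $(\xi,p)$. The function

$$y=z\exp\sum_{n\ge1}V_n(G/z)^n\tag{8}$$

then satisfies

$$y(z)\,y(G/z)=p\,S(x),\qquad y=x-\xi+O(1/x).\tag{9}$$

Conversely, suppose $y$ is holomorphic and nonzero for $|z|>|G|/\delta$ and obeys (9). Expanding $\log(y/z)$ in powers of $1/z$ gives back (7) and (8).

Write $\partial=\partial/\partial\xi$ and $D=p\,\partial/\partial p$, both at fixed $x$ and fixed $S$. Define power series $\Phi$ and $r$ in $p$, without constant terms, by

$$D^2\Phi=G,\qquad y=(x-\xi)\,e^{-r}.$$

They obey the closed recursion

$$D^2\Phi=p\,S(\xi)\,e^{\partial^2\Phi},\qquad D^2r=D^2\Phi\,\Big[\frac1{(x-\xi)^2}+\partial^2r\Big].\tag{10}$$

To derive it, let $W=z-G/z$, so that $W^2=(x-m)^2-4G$. Let $f$ be either $\partial\log y$ or $D\log y-\frac12$. By (9), $f$ is odd under $z\to G/z$.

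At fixed $x$ one has $dz=-(z\,dm+dG)/W$, so $Wf$ has no poles for $|z|>|G|/\delta$. Being even, it is an entire function of $x$. At infinity $\partial\log y=-1/x+O(x^{-2})$ and $D\log y=O(x^{-2})$. Hence

$$\partial\log y=-\frac1W,\qquad D\log y=\frac12-\frac{x-m}{2W}.\tag{11}$$

Equality of the mixed derivatives gives

$$(x-m)Dm+2DG=(x-m)\partial G+2G\,\partial m ,$$

that is, $Dm=\partial G$ and $DG=G\,\partial m$. It follows that $D^2\log G=\partial^2G$. The power series $\log[G/pS(\xi)]-\partial^2\Phi$ is thus annihilated by $D^2$. It has no constant term, so it vanishes, which is the first of Eqs. (10).

The second follows on differentiating (11) once more:

$$D^2\log y=-\frac{2G\,Dm+(x-m)DG}{W^3}=-G\,\frac{2\partial G+(x-m)\partial m}{W^3}=G\,\partial^2\log y .$$

Finally, the large-$x$ expansion of (11) gives

$$r=\frac{D\Phi}{x^2}+O(x^{-3}).\tag{12}$$

Since $D^2p^k=k^2p^k$, Eqs. (10) determine $\Phi$ and $r$ order by order. Every coefficient is built from $S(\xi)$ and $(x-\xi)^{-2}$ by sums, products, positive constants and $\partial^2$. No first derivative occurs on its own. This matters because a band in the middle of the spectrum has neighbors on both sides, so that $\partial S$ has no definite sign.

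### 2.3 Coupling the bands

Take distinct complex $a_j$ and small $q$. Equation (2) determines $P$ holomorphically in $(a,q)$, and the $j$-th band is a small arc near $a_j$. Factorize

$$Y=\prod_jY_j,\qquad Y_j(x)=\exp\frac1\pi\int_0^\pi\log\big(x-x_j(\varphi)\big)\,d\varphi\equiv(x-a_j)\,e^{-r_j(x)} .\tag{13}$$

The product equals $Y$ because the average of $\log(P-2\sqrt q\cos\varphi)$ is $\log Y$. Each $Y_j$ is holomorphic and nonzero off its own band, and $Y_j=x-a_j+O(1/x)$.

Near the $j$-th band the curve is a double cover branched at the two ends of the band. Exchanging the sheets sends $Y$ to $q/Y$. So $Y_j$ solves (9) with $\xi=a_j$, $p=q$, and $S$ equal to

$$S_j(\xi)=\prod_{l\ne j}Y_l(\xi)^{-2}=\prod_{l\neq j}\frac{e^{2r_l(\xi)}}{(\xi-a_l)^2}.\tag{14}$$

By uniqueness, $r_j$ is obtained by solving (10) with $S=S_j$ and then setting $\xi=a_j$, $p=q$.

We claim that $r_j(x)$ is a positive series in $q$, jointly in $(x,a)$, on each of the convex domains $\{a\in\mathcal C,\ x>a_j\}$ and $\{a\in\mathcal C,\ x<a_j\}$. Suppose this holds for all $j$ below order $q^k$. By (14), $S_j$ is positive below that order on $\{a\in\mathcal C,\ a_{j+1}<\xi<a_{j-1}\}$, where $a_0=+\infty$ and $a_{N+1}=-\infty$.

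Each factor of $S$ in (10) comes with a factor of $p$. The coefficient of $q^k$ in $r_j$ therefore involves only these lower coefficients of $S_j$, combined by operations that preserve $\mathcal L$. This completes the induction.

The coefficient of $x^{-2}$ in $\log Y$ is $-u$. From (4) and (12) we get

$$\sum_kkF_k\,q^k=\sum_jD\Phi[S_j]\Big|_{\xi=a_j,\ p=q},\tag{15}$$

so that $F_k\in\mathcal L$. By homogeneity $F_k(\lambda a)$ stays bounded as $\lambda\to+\infty$. This forces $s\cdot a\ge0$ on the support of $\nu_k$ for every $a\in\mathcal C$, which is the support condition in (5).

For strictness, let $\sigma_j(\xi)=\prod_{l\ne j}(\xi-a_l)^{-2}$. One of the summands of $F_k$, all of which lie in $\mathcal L$, is a positive multiple of $\sigma_1(\sigma_1'')^{k-1}$ at $\xi=a_1$. The measure of $\sigma_1(a_1)$ has a density on an open cone. Hence $\nu_k$ is not confined to a hyperplane, and the Hessian of $F_k$ is definite. This proves (I).

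As a check, the first two orders of (15) are

$$F_1=\sum_j\sigma_j,\qquad F_2=\frac14\sum_j\sigma_j\sigma_j''+\sum_{j\ne l}\frac{\sigma_j\sigma_l}{a_{jl}^2},$$

with $\sigma_j$ evaluated at $a_j$, in agreement with [3]. For $a_1=-a_2=a$ they give the known values $1/(2a^2)$ and $5/(64a^6)$.

## 3. Classical and quantum moduli spaces

We shall use Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence $\rho$ is singular at the point $+\rho$.

### 3.1 Convergence up to the massless monopoles

By (5), $\rho$ does not decrease when a vector of $\mathcal C$ is added to $a$. Also $\rho(\lambda a)=\lambda^{2N}\rho(a)$. Comparing points near $a$ with $(1\pm\delta)a$ shows that $\rho$ is continuous and that $U$ is holomorphic for $|q|<\rho(\operatorname{Re}a)$.

By Hölder's inequality $\log F_k$ is convex. Therefore $-\log\rho=\limsup k^{-1}\log F_k$ is convex, and so is the set $\mathcal A_q$. The rest of (II) takes four steps.

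*(i) $\Psi$ has a holomorphic local inverse.* At fixed $q$ one has $\delta x_j=-\delta P(x_j)/P'(x_j)$, and $P'$ has constant sign on each band. If all $\delta a_j$ vanish, $\delta P$ has a zero in each of the $N$ bands. Its degree is at most $N-2$, so $\delta P=0$.

*(ii) $\Psi(\mathcal M)\subset\Omega$, and (4) holds throughout $\mathcal M$.* The set $\mathcal M$ is connected, since $q$ can be lowered to zero at fixed $P$. Consider the points of $\mathcal M$ near which both assertions hold. They form an open set containing $q=0$.

Let $(a,q)$ be the image of a limit point of this set in $\mathcal M$, so that $q\le\rho(a)$. By (i), $u\circ\Psi^{-1}$ is holomorphic near $(a,q)$. Since $\rho$ is continuous, we can choose a small box around $(a,q)$ whose intersection with $\Omega$ is connected. On this intersection $u\circ\Psi^{-1}=U$ by analytic continuation. Pringsheim's theorem now excludes $q=\rho(a)$. The set is therefore also closed, and equals $\mathcal M$.

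*(iii) A curve with a closed gap is not mapped into $\Omega$.* Let $(P_*,q)$, with $q>0$, be a limit of points of $\mathcal M$ at which at least one gap has closed. Its critical values satisfy $|P_*|\ge2\sqrt q$, so its roots and critical points are simple. Let $a_*$ be its period vector.

Choose $\delta P$ of degree at most $N-2$ equal to $\operatorname{sign}P_*$ at the $N-1$ critical points. Then $P_\varepsilon=P_*+\varepsilon\,\delta P$ has all gaps open for small $\varepsilon>0$.

Near a closed gap between bands $j$ and $j+1$ there is an analytic coordinate $\zeta(x,\varepsilon)$, increasing with $x$, in which

$$|P_\varepsilon|=2\sqrt q+\eta-\zeta^2,\qquad\eta=\varepsilon+O(\varepsilon^2).$$

With $\psi^2=2\sqrt q\,(1-|\cos\varphi|)$, the points $x_j$ and $x_{j+1}$ lie at $\zeta=\pm\sqrt{\eta+\psi^2}$. Up to terms analytic in $\varepsilon$, these ends of the two bands contribute

$$\pm\int_0^{\psi_0}h(\psi^2,\varepsilon)\sqrt{\eta+\psi^2}\;d\psi$$

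to $a_j$ and $a_{j+1}$, where $h$ is analytic and $h(0,0)>0$. The leading nonanalytic term of the integral is $-\frac14h(0,0)\,\varepsilon\log\varepsilon$. Thus

$$a(\varepsilon)=a_*+b\,\varepsilon\log\varepsilon+c\,\varepsilon+O(\varepsilon^2\log\varepsilon).\tag{16}$$

Here $-b$ is a positive combination of the simple roots belonging to the closed gaps, so $b\ne0$.

Suppose $(a_*,q)\in\Omega$. By (ii), $U(a(\varepsilon),q)=u(P_\varepsilon)$, and the right side is affine in $\varepsilon$. Expand the left side around $a_*$. The term $\varepsilon^2\log^2\varepsilon$ has coefficient $\frac12(b\cdot\partial_a)^2U$, which is at least $\frac12|b|^2$ by (I). This is a contradiction.

*(iv) $\Psi:\mathcal M\to\Omega$ is proper.* On the first band $P$ is increasing and convex. So $x_1$ is a concave function of $\cos\varphi$, and $a_1$ is at least the midpoint of that band. Similarly $a_N$ is at most the midpoint of the last band. The diameter $d$ of the union of the bands therefore satisfies

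$$4\Lambda\le d\le2(a_1-a_N).\tag{17}$$

The lower bound holds because this union has logarithmic capacity $\Lambda$, while an interval of length $d$ has capacity $d/4$.

If the images of a sequence in $\mathcal M$ converge in $\Omega$, then (17) bounds the polynomials, and a subsequence converges. When the limiting $q$ is positive, the limit lies in $\mathcal M$ by (iii). When it is zero, the roots of the limit are the distinct numbers $a_j$, and the limit again lies in $\mathcal M$.

A proper local homeomorphism is a covering. As $\mathcal M$ is connected and $\Omega$ is contractible, $\Psi$ is a diffeomorphism.

By (17), $\rho(a)$ is finite and $P$ stays bounded as $q\uparrow\rho(a)$. Any limiting curve has a closed gap, by (ii). Conversely, every curve as in (iii) has $q=\rho(a)$. Since $u$ stays bounded, monotone convergence shows that (4) converges at $q=\rho(a)$. This proves (II).

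For example, at the point $P=2\Lambda^NT_N(x/2\Lambda)$ of Douglas and Shenker [12], with $T_N$ the Chebyshev polynomial, all gaps are closed. Equation (2) gives

$$a_j-a_{j+1}=\frac{8N\Lambda}\pi\sin^2\frac\pi{2N}\,\sin\frac{\pi j}N .\tag{18}$$

At this $a$ the radius is exactly $\Lambda^{2N}$. By monotonicity, the series converges whenever $\operatorname{Re}(a_j-a_{j+1})\ge2\pi|\Lambda|/N$ for all $j$. For $N=2$, Eq. (18) gives $\rho=(\pi a/4)^4$.

### 3.2 Complex vacua

We first show that on $\Omega$ the gaps shrink as $q$ grows at fixed $a$. Let a dot denote $q\,\partial_q$ at fixed $a$, and set $Q=P-2\dot P$, which is monic of degree $N$. Then

$$\dot x_j=\frac{Q(x_j)}{2P'(x_j)},\qquad q\,\partial_q\frac P{\sqrt q}=-\frac Q{2\sqrt q}.$$

Since $\dot a_j=0$, $Q$ has one zero inside each band, and hence no others. So $Q$ has the sign of $P$ outside the bands, and $|P|/\sqrt q$ decreases there.

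A real point $x$ lying outside the bands at $(a,q)$ therefore does so for all smaller $q$. The function $\sum_lr_l(x)$ is then analytic on $[0,q]$. Its Taylor coefficients are nonnegative, so by Pringsheim's theorem its series converges beyond $q$.

Now let $a$ and $q$ be complex, with $\operatorname{Re}a\in\mathcal A_q$. Let $\operatorname{Re}x$ lie outside the bands of the real curve $\Psi^{-1}(\operatorname{Re}a,|q|)$. The coefficients of $r_l$ are in $\mathcal L$, so $Y=\prod_l(x-a_l)e^{-r_l}$ converges, and

$$|Y(x;a,q)|\ \ge\ |Y(\operatorname{Re}x;\operatorname{Re}a,|q|)|\ >\ |q|^{1/2}.\tag{19}$$

By continuation from small $q$, the combination $Y+q/Y$ is one polynomial $P(x;a,q)$ in all these regions of $x$. Its coefficients are holomorphic on the tube.

Draw a vertical line through each of the $N-1$ real gaps. By (19), no solution of $P=2\sqrt q\cos\varphi$ lies on these lines. This stays true as $q$ is scaled to zero, where the solutions are the $a_j$. Each of the $N$ regions cut out by the lines therefore contains exactly one solution, counted with multiplicity.

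It follows that the curve is smooth and that its bands are ordered by their real parts. By continuation in $q$, its periods (2) equal $a$. Thus $P$ determines $a$, and the holomorphic map $a\mapsto P$ is injective. An injective holomorphic map between domains of equal dimension is biholomorphic onto an open set. This proves (III).

## 4. Renormalization of $g$ and $\theta$

### 4.1 $SU(N)$

A real traceless unit vector $v$ selects a $U(1)$ direction. By (3), its effective coupling and $\theta$ parameter are

$$\frac{8\pi^2}{g_v^2}-i\theta_v=(v\cdot\partial_a)^2E=2\sum_{i<j}(v_i-v_j)^2\log a_{ij}-\log q-\sum_kH_k\,q^k ,\tag{20}$$

where $H_k=(v\cdot\partial_a)^2F_k$. By (I), $H_k$ is in $\mathcal L$ and is strictly positive on $\mathcal C$. Everywhere in the tube, therefore,

$$\frac1{g_v^2(a,q)}\ \ge\ \frac1{g_v^2(\operatorname{Re}a,|q|)} .\tag{21}$$

Turning on $\theta$ or $\operatorname{Im}a$ can only weaken the coupling.

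For real $a\in\mathcal A_q$, the one-loop value of $\theta_v$ is the bare angle $\theta$. At $\theta=0$ and fixed $a$, Eq. (20) gives

$$-\frac1{2N}\,\Lambda\frac\partial{\partial\Lambda}\frac{8\pi^2}{g_v^2}=\frac{\partial\theta_v}{\partial\theta}=1+\sum_kkH_k\,q^k>1 .\tag{22}$$

Every instanton order reinforces the one-loop dependence on $\Lambda$ and amplifies a small bare $\theta$. This holds for every $U(1)$, all the way to the monopole locus. The derivative in (22) generalizes the function $\beta^{(a)}$ of Bonelli and Matone [13]. As stressed in [1], such derivatives should be distinguished from the Wilsonian $\beta$ function.

At finite angles the enhancement holds on average:

$$\int_0^\theta\big(\theta_v(\theta')-\theta'\big)\,d\theta'=\sum_k\frac{H_k|q|^k}k\,(1-\cos k\theta)>0,\qquad0<\theta<2\pi.\tag{23}$$

### 4.2 $SU(2)$: the whole space of vacua

For $SU(2)$ the inequality holds pointwise, even where the instanton series diverges. Set $\Lambda=1$, so that the singularities are at $u=\pm2$. The solution [2] is

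$$a=\frac1\pi\int_0^\pi\sqrt{u+2\cos\varphi}\;d\varphi,\qquad\tau=i\,\frac{K(1-\lambda)}{K(\lambda)},\qquad\lambda=\frac4{u+2},$$

with $K(t)=\int_0^{\pi/2}(1-t\sin^2\chi)^{-1/2}d\chi$. Following [1], put $\theta_{UV}=4\operatorname{Arg}a$ and $\theta_{IR}=-2\pi\operatorname{Re}\tau$, with the sign chosen so that they agree at weak coupling. By CP and $u\to-u$ it suffices to consider the open first quadrant. There we claim

$$0<\theta_{UV}<\theta_{IR}<\pi .\tag{24}$$

Both angles are bounded harmonic functions, so we compare their boundary values. For real $u>2$ both vanish. On the positive imaginary axis, pairing $\varphi$ with $\pi-\varphi$ gives $\operatorname{Arg}a=\pi/4$, while $|1-\lambda|=1$ gives $\operatorname{Re}\tau=-\frac12$. Both angles equal $\pi$ there.

On the remaining segment put $u=2-4t+i0$, with $0<t<\frac12$. Then

$$a=\frac4\pi\big[B(1-t)+iB(t)\big],\qquad\tau=\frac{iK(t)}{K(1-t)-iK(t)},$$

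where $B(t)=t\int_0^{\pi/2}\cos^2\chi\,(1-t\sin^2\chi)^{-1/2}d\chi$. The integrands show that $\sqrt{1-t}\,K(t)$ decreases and $B(t)/t$ increases. Hence

$$\theta_{IR}=\frac{2\pi K(t)^2}{K(t)^2+K(1-t)^2}\ge2\pi t,\qquad\theta_{UV}=4\arctan\frac{B(t)}{B(1-t)}\le4\arctan\frac t{1-t}.$$

The last function is strictly convex on $[0,\frac12]$ and equals $2\pi t$ at both ends. So $0<\theta_{UV}<2\pi t\le\theta_{IR}$ on the segment. Also $\theta_{IR}<\pi$, since $K(t)<K(1-t)$.

The maximum principle for bounded harmonic functions now gives (24). This proves the behavior that was inferred from sample points in [1].

## 5. $USp(2n)$ theories

The curve [14] has the form (1), with $N=2n+2$ and

$$q=\kappa^2,\qquad P=x^2\prod_{j=1}^n(x^2-e_j)-2(-1)^n\kappa .$$

Here $\kappa$ is the one-instanton factor, and its sign is a choice of origin for $\theta$. The chamber is $a_1>\dots>a_n>0$. With a suitable positive normalization of the $F_k$, relation (4) becomes

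$$\sum_je_j=\sum_ja_j^2+\sum_kkF_k\,\kappa^k .\tag{25}$$

There are bands near $\pm a_j$, and a central band with end points $\pm2\sqrt G$. Write

$$Y=Y_0(x)\prod_j\big[-Y_j(x)Y_j(-x)\big],\qquad Y_0=x^2e^{-r_0(x)} .$$

The bands $j\ge1$ obey (10) with $p=\kappa^2$ and

$$S_j(\xi)=Y_0(\xi)^{-2}\,Y_j(-\xi)^{-2}\prod_{l\ne j}\big[Y_l(\xi)Y_l(-\xi)\big]^{-2}.$$

This has the same form as (14), now on $a_{j+1}<\xi<a_{j-1}$ with $a_{n+1}=0$.

For the central band put $x=z+G/z$. The double zero of $P^2-4\kappa^2$ at $x=0$ is not a branch point, and

$$Y_0(z)\,Y_0(G/z)=\kappa^2T(x)^2,\qquad T=\prod_j\frac{e^{r_j(x)+r_j(-x)}}{a_j^2-x^2}.$$

Replace $\kappa$ by $p$ at fixed $T$, and expand $\log(Y_0/z^2)$ as in Section 2.2. The constant Laurent term gives

$$G=p\,T(0)\exp\sum_{l\ge1}\frac{G^l}{(l!)^2}\,(\log T)^{(2l)}(0).\tag{26}$$

The sign is fixed by the leading position of the branch points, $G\simeq\kappa/\prod_ja_j^2$. The argument leading to (11) now gives $W(D\log Y_0-1)=-x$, so that

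$$Dr_0=\frac x{\sqrt{x^2-4G}}-1=\sum_{l\ge1}\binom{2l}l\frac{G^l}{x^{2l}} .\tag{27}$$

Both $T(0)$ and

$$(\log T)^{(2l)}(0)=2\sum_j\Big[\frac{(2l-1)!}{a_j^{2l}}+r_j^{(2l)}(0)\Big]$$

are positive to any order to which the $r_j$ are. Equations (26) and (27) then make $r_0$ positive to one order higher, so the induction of Section 2.3 applies.

The coefficient of $x^{-2}$ in $-\log Y$ is $\sum_je_j$. It equals $\sum_ja_j^2+2\sum_jD\Phi[S_j]$ plus the coefficient of $x^{-2}$ in $r_0$. This proves (5). Definiteness of the Hessian follows as before, since (26) supplies at every order a summand containing the factor $\prod_ja_j^{-2}$.

For $n=1$ these formulas give $e_1=a^2+2\kappa/a^2+5\kappa^2/(2a^6)+\dots$. This is the $SU(2)$ series with instanton factor $4\kappa$, as it should be.

For (II), let $\mathcal M$ be given by $e_1>\dots>e_n>0$, $\kappa\ge0$, and $|P|>2\kappa$ at the $n$ positive critical points. It is connected, since $\kappa$ can be lowered to zero at fixed $e_j$.

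The allowed variations $\delta P$ are $x^2$ times a polynomial of degree at most $n-1$ in $x^2$. Such a variation vanishes if it has a zero in each of the $n$ positive bands, which gives step (i) of Section 3.1. It can also take arbitrary values at the $n$ positive critical points, as step (iii) requires. In (16), a closed gap next to the central band contributes only to $a_n$, so $b$ is still nonzero. Steps (ii) and (iv) are unchanged. Hence (II) holds with $\kappa$ in place of $q$.

In summary, in the pure $SU(N)$ and $USp(2n)$ theories all instanton orders act in the same direction for real VEVs, and their sum breaks down exactly where a monopole becomes massless. For $N\ge3$ the growth of $\theta$ has been proved only in the forms (22) and (23), and the tube covers only part of the QMS. Theories with quarks and the $SO(N)$ theories are not covered, because their functions $S_j$ contain numerators which are not in $\mathcal L$.

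## References

1. K. Konishi, *Renormalization group and dynamics of supersymmetric gauge theories*, hep-th/0012122; G. Carlino, K. Konishi, N. Maggiore and N. Magnoli, hep-th/9902162.
2. N. Seiberg and E. Witten, Nucl. Phys. B426 (1994) 19.
3. E. D'Hoker, I. M. Krichever and D. H. Phong, hep-th/9609041; J. D. Edelstein, M. Gómez-Reino and J. Mas, hep-th/9904087.
4. N. Nekrasov, hep-th/0206161; N. Nekrasov and A. Okounkov, hep-th/0306238.
5. A. Okounkov, *Random partitions and instanton counting*, math-ph/0601062.
6. Y. Konishi and M. Naka, hep-th/0212020.
7. C. Csáki, R. Ovadia, M. Ruhdorfer, O. Telem and J. Terning, arXiv:2411.15312.
8. P. Arnaudo, G. Bonelli and A. Tanzini, arXiv:2212.06741; B. Le Floch, arXiv:2602.19425 and arXiv:2606.31953.
9. A. Klemm, W. Lerche, S. Theisen and S. Yankielowicz, hep-th/9411048; P. C. Argyres and A. E. Faraggi, Phys. Rev. Lett. 74 (1995) 3931.
10. M. Matone, Phys. Lett. B357 (1995) 342; E. D'Hoker, I. M. Krichever and D. H. Phong, hep-th/9610156.
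11. A. Marshakov and N. Nekrasov, hep-th/0612019; see also K. Takasaki and T. Nakatsu, arXiv:1110.0657.
12. M. R. Douglas and S. H. Shenker, hep-th/9503163.
13. G. Bonelli and M. Matone, hep-th/9602174.
14. E. Martinec and N. Warner, hep-th/9509161; M. Mariño and N. Wyllard, hep-th/0404125, Appendix B.
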